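\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref,times}

\title{Exponential lower bounds for measurable chromatic numbers of normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\defi}[1]{\textit{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\chim}{\chi_{\textup{m}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{defin}{Definition}[section]
\newtheorem{proposition}[defin]{Proposition}
\newtheorem{theorem}[defin]{Theorem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{corollary}[defin]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The measurable chromatic number of the Euclidean space is exponential
in the dimension. The proofs in the literature depend on the algebraic
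or the harmonic structure of the norm. In this paper we give a proof
which needs neither. We show that every normed space has measurable
chromatic number at least $e^{ck}$, where $k$ is the largest dimension
of a subspace within distance $2$ of a Euclidean space.

The proof steers two Brownian motions into two given sets while
keeping exact control of their distance. As an application we obtain
exponential lower bounds for all spaces of bounded volume ratio, for
the Voronoi cells of dense lattices, and, for every finite $p$, for all
subspaces of $L_p$ and for the Schatten classes $S_p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X = (\R^n, \|\cdot\|)$ be a normed space. A subset of $X$ is
\defi{stable} if the distance $1$ does not occur between its
points. The \defi{measurable chromatic number} $\chim(X)$ is the least
number of Lebesgue measurable stable sets which cover $X$. We write
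$m_1(X)$ for the supremum of the upper densities
\begin{equation*}
\limsup_{T \to \infty} \frac{\vol(A \cap [-T,T]^n)}{(2T)^n}
\end{equation*}
of measurable stable sets $A$. Upper density is subadditive, so
$\chim(X) \geq 1/m_1(X)$.

For the Euclidean norm the exponential growth of $\chim$ goes back to
Frankl and Wilson~\cite{FW}. Bachoc, Nebe, Oliveira, and
Vallentin~\cite{BNOV} found an analytic proof by extending the
Lov\'asz theta function to distance graphs on the sphere. The method
was refined by Bachoc, Passuello, and Thiery~\cite{BPT}, and
Davies~\cite{Dav} recently showed that $m_1 \leq (2+o(1))^{-n}$.

Much less is known for other norms. We always have
$m_1(X) \geq 4^{-n}$: Take the open balls of radius $1/2$ around the
points of a maximal $2$-separated set. A corresponding upper bound for
the chromatic number is due to Kupavskii~\cite{Kup}. If the unit ball
tiles $\R^n$ by translations, then Bachoc and Robins conjectured that
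$m_1(X) = 2^{-n}$. This is proved in~\cite{BBMP} for $n = 2$ and for
the Voronoi cells of the lattices $A_n$.

Neither of the two Euclidean methods is stable under perturbation of
the norm. Frankl and Wilson use a finite graph with exponentially many
vertices and exponentially large degree. By a theorem of Alon,
Buci\'c, and Sauermann~\cite{ABS}, for a norm which is typical in the
sense of Baire category any $N$ points span at most
$\frac{n}{2} N \log_2 N$ unit distances, so no such graph
exists. (See Alon, Buci\'c, and Davies~\cite{ABD} for the ordinary
chromatic number of typical norms.) The theta function needs a measure
on the unit sphere of $X$ whose Fourier transform is controlled to
exponential precision at all frequencies. For a polytope which
approximates the Euclidean ball within a constant factor no such
measure is known to us.

\smallskip

In this paper we show that the exponential growth does not depend on
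the fine structure of the norm. The \defi{Dvoretzky dimension} $k(X)$
is the largest dimension of a subspace of $X$ which carries a
Euclidean norm $|\cdot|$ with $|x| \leq \|x\| \leq 2|x|$.

\begin{theorem}
\label{thm:main}
There is an absolute constant $c > 0$ such that for every
finite-dimensional normed space $X$ we have
\begin{equation*}
m_1(X) \leq e^{-c k(X)} \quad \text{and} \quad \chim(X) \geq e^{c k(X)}.
\end{equation*}
\end{theorem}

No smoothness, strict convexity, or symmetry is assumed. The dimension
$k(X)$ is proportional to $n$ for every space of bounded volume ratio,
and for these spaces $\log (1/m_1(X))$ therefore has order exactly
$n$. The method also applies to spaces whose Dvoretzky dimension is
only $n^{2/p}$.

\begin{theorem}
\label{thm:lp}
For every $p \in [1,\infty)$ there is a constant $c_p > 0$ such that
$m_1(X) \leq e^{-c_p n}$ whenever $X$ is an $n$-dimensional subspace
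of $L_p$, or the space of real $m \times m$ matrices with the Schatten
$p$-norm and $n = m^2$.
\end{theorem}

Both theorems come from a statement about the standard Gaussian
measure $\gamma$ on $\R^n$. By concentration of measure, two sets
which are not too small contain points at approximately the typical
distance. We prove that they contain points at \textsl{exactly} this
distance. From now on $|x|$ is the standard Euclidean norm and
$x \cdot y$ is the standard inner product.

\begin{theorem}
\label{thm:gauss}
Let $\|\cdot\|$ be a norm on $\R^n$, let $M = \int \|x\|\, d\gamma(x)$,
and let $d$ be a number such that $\|x\| \leq d M |x|/\sqrt{n}$ for
all $x$. If $A, B \subseteq \R^n$ are measurable and
\begin{equation*}
\gamma(A)\gamma(B) > \exp(1 - 10^{-10} n/d^4),
\end{equation*}
then there are $x \in A$ and $y \in B$ with $\|x - y\| = M$.
\end{theorem}

Exactness is the main difficulty. If a whole interval
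$[1,1+\varepsilon]$ of distances is forbidden, then an exponential
bound for every norm follows from the almost equilateral sets of
Arias-de-Reyna, Ball, and Villa~\cite{ABV}, but its base tends to $1$
as $\varepsilon$ goes to $0$.

For the proof we start two particles at independent Gaussian points
and drive both by the same Brownian motion. Each gets a drift which
attracts it to its target set. These drifts change the distance, and we
undo the change by pushing the first particle along the initial
position of the second. Such a push is harmful only when it is
correlated with the gradient of the heat flow of $A$, and a change of
measure shows that this is exponentially unlikely.

The attracting drift is a multiple of F\"ollmer's~\cite{Fol}, whose use
for functional inequalities goes back to Borell~\cite{Bor} and
Lehec~\cite{Leh}. Coupling by change of measure is due to Arnaudon,
Thalmaier, and Wang~\cite{ATW}. Brownian motions at fixed Riemannian
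distance, without target sets, were studied by Pascu and
Popescu~\cite{PP}.

We fall short of an exponential bound for \textsl{every} norm, and our
constants, which we did not optimize, give no improvement in the
Euclidean case.

\smallskip

The paper is organized as follows: In Section~\ref{sec:density} we
relate densities to finite measures, and in Section~\ref{sec:heat} we
collect the facts we need about the heat flow. We construct the
coupling and prove Theorem~\ref{thm:gauss} in
Section~\ref{sec:coupling}. Theorem~\ref{thm:main} and its
applications are derived in Section~\ref{sec:bounds}, and
Theorem~\ref{thm:lp} in Section~\ref{sec:lp}. In
Section~\ref{sec:other} we explain where the method stops.

\section{Stable sets and finite measures}
\label{sec:density}

Upper bounds for $m_1(X)$ can be obtained by looking at a stable set
through any finite measure.

\begin{proposition}
\label{prop:average}
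Let $\mu$ be a finite Borel measure on $\R^n$ and let $r > 0$. Then
\begin{equation*}
m_1(X)\, \mu(\R^n) \leq \sup\{\mu(A) : \text{$A$ is Borel and
$\|x-y\| \neq r$ for $x, y \in A$}\}.
\end{equation*}
\end{proposition}

\begin{proof}
The number $m_1(X)$ does not change if we forbid the distance $r$
instead of $1$, or if we allow only Borel sets. Let $A$ be a Borel set
which avoids the distance $r$ and has upper density $\delta$. By
Fubini's theorem,
\begin{equation*}
\frac{1}{(2T)^n} \int_{[-T,T]^n} \mu(A - v)\, dv
= \int \frac{\vol(A \cap (x + [-T,T]^n))}{(2T)^n}\, d\mu(x).
\end{equation*}
Let $T$ go to infinity along a sequence which realizes the upper
density. The integrand on the right is bounded and tends to $\delta$
for every $x$. Hence $\sup_v \mu(A - v) \geq \delta \mu(\R^n)$, and
every translate of $A$ avoids the distance $r$.
\end{proof}

Taking for $\mu$ the counting measure on two points at distance $r$
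gives
\begin{equation}
\label{eq:half}
m_1(X) \leq 1/2.
\end{equation}

\section{The heat flow of a set}
\label{sec:heat}

The material in this section is standard. For stochastic calculus we
refer to \cite[Chapters 3 and 5]{KS}.

Let $A \subseteq \R^n$ be a compact set of positive measure. For
$t > 0$ we define
\begin{equation*}
u_A(t,x) =  \gamma\big((A - x)/\sqrt{t}\big) \quad \text{and} \quad
h_A(t,x) = -\log u_A(t,x).
\end{equation*}
The function $u_A$ is smooth, takes values in $(0,1]$, and satisfies
$\partial_t u_A = \frac12 \Delta u_A$. So $h_A$ is smooth and
nonnegative, and
$\partial_t h_A = \frac12 \Delta h_A - \frac12 |\nabla h_A|^2$.

Let $W$ be a standard Brownian motion in $\R^n$ and suppose that
$dx_s = dW_s + v_s\, ds$. With $p_s = -\nabla h_A(t - s, x_s)$,
It\^o's formula gives, for $s < t$,
\begin{equation}
\label{eq:ito}
dh_A(t - s, x_s) = -p_s \cdot dW_s
+ \big(\tfrac12 |p_s|^2 - p_s \cdot v_s\big)\, ds.
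\end{equation}

\begin{lemma}
\label{lem:heat}
For all $t > 0$ and $x \in \R^n$ the following holds.
\begin{enumerate}
\item[(i)] $|\nabla h_A(t,x)|^2 \leq 2h_A(t,x)/t$ and
$|\nabla h_A(t,x)| \leq \max_{y \in A} |x - y|/t$.
\item[(ii)] $\E\, h_A(1/2, W_{1/2}) \leq 2 \log (1/\gamma(A))$.
\item[(iii)] $\dist(x,A)^2 \leq nt\, e^{h_A(t,x)}$, where $\dist$ is
the Euclidean distance.
\item[(iv)] $\E \int_0^t |\nabla u_A(t - s, x + W_s)|^2\, ds \leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h = h_A(t,x)$ and $p = -\nabla h_A(t,x)$. Differentiating the
Gaussian density shows that $tp = \E[W_t \mid x + W_t \in A]$. This
gives the second inequality in (i). The first one follows from
Jensen's inequality:
\begin{equation*}
e^{t|p|^2} \leq \E[e^{p \cdot W_t} \mid x + W_t \in A]
\leq e^{t|p|^2/2 + h}.
\end{equation*}

By \eqref{eq:ito} and (i), the process $(1-s) h_A(1-s, W_s)$ is a
nonnegative local supermartingale, and hence a supermartingale. Comparing
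$s = 1/2$ with $s = 0$ gives (ii).

If $x \notin A$, then
$e^{-h} \leq \Pb(|W_t| \geq \dist(x,A)) \leq nt/\dist(x,A)^2$, which
is (iii). Finally, $u_A(t-s, x + W_s)$ is a martingale with values in
$[0,1]$, and the integral in (iv) is its quadratic variation.
\end{proof}

\section{A coupling at a prescribed distance}
\label{sec:coupling}

In this section we prove Theorem~\ref{thm:gauss}. We scale the norm so
that $M = \sqrt{n}$. Then $\|x\| \leq d|x|$, and integrating this
inequality shows that $d \geq 1$. By inner regularity we may assume
that $A$ and $B$ are compact. We set
\begin{equation*}
D = \log \frac{1}{\gamma(A)\gamma(B)} \quad \text{and} \quad H = 8(D+1).
\end{equation*}
The hypothesis of the theorem implies
\begin{equation}
\label{eq:H}
8 \leq H \leq 10^{-9} n/d^4, \quad \text{and so} \quad
d \leq d^2 \leq \sqrt{n}/80000.
\end{equation}

Fix $\eta \in (0,1/2)$. By convolving the norm with a smooth
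probability density of small support we get a smooth convex function
$\psi$ with
\begin{equation*}
|\nabla \psi(z)| \leq d \quad \text{and} \quad
\big|\psi(z) - \|z\|\big| \leq \eta \quad \text{for all $z$.}
\end{equation*}
No bound on the higher derivatives of $\psi$ will be used.

\subsection{The starting points}

Let $\xi$ and $w$ be independent centered Gaussian vectors with
covariance $\frac12 I_n$. The particles start at $\xi$ and at
$-w$. Let $\Omega$ be the event that
\begin{equation*}
\big| \|\xi + w\| - \sqrt{n} \big| \leq 4d, \qquad
\|\xi\| \leq \sqrt{n/2} + 4d, \qquad |w| \leq \sqrt{n}.
\end{equation*}
The variables $\|\xi + w\|$ and $\|\xi\|$ have means $\sqrt{n}$ and
$\sqrt{n/2}$. By the Gaussian Poincar\'e inequality their variances
are at most $d^2$. Moreover $\E|w|^2 = n/2$. So the inequalities of
Chebyshev and Markov give
\begin{equation}
\label{eq:Omega}
\Pb(\Omega) \geq 1 - \tfrac1{16} - \tfrac1{16} - \tfrac12 = \tfrac38.
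\end{equation}
Put $\rho = \sqrt{n} - \psi(\xi + w)$. On $\Omega$ we have, using
\eqref{eq:H},
\begin{equation}
\label{eq:start}
|\rho| \leq 5d \quad \text{and} \quad
\psi(\xi + w) - \psi(\xi) \geq (1 - 2^{-1/2})\sqrt{n} - 10d
\geq \sqrt{n}/4.
\end{equation}

\subsection{The motion}

Let $W$ be a standard Brownian motion independent of $(\xi,w)$. We use
the filtration generated by $W$, with $\xi$ and $w$ known at time
$0$. Let $T = 1/2 - \eta$. For $s \in [0,T]$ consider the system
\begin{equation}
\label{eq:sde}
\begin{aligned}
dx_s & = dW_s + (2p_s + \lambda_s w)\, ds, & \qquad x_0 & = \xi,\\
dy_s & = dW_s + 2q_s\, ds, & y_0 & = -w,
\end{aligned}
\end{equation}
where
\begin{gather*}
p_s = -\nabla h_A(\tfrac12 - s, x_s), \qquad
q_s = -\nabla h_B(\tfrac12 - s, y_s), \qquad
\nu_s = \nabla\psi(x_s - y_s),\\
\lambda_s = \frac{2\rho - 2\nu_s \cdot (p_s - q_s)}
{\max\{\nu_s \cdot w, \sqrt{n}/8\}}.
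\end{gather*}
For fixed $(\xi,w)$ the coefficients are locally Lipschitz, and by
Lemma~\ref{lem:heat}(i) they grow at most linearly. Hence
\eqref{eq:sde} has a unique strong solution on $[0,T]$.

We measure the progress of the particles by
\begin{equation*}
V_s = h_A(\tfrac12 - s, x_s) + h_B(\tfrac12 - s, y_s)
+ \int_0^s S_r\, dr, \quad \text{where} \quad
S_s = 1 + |p_s|^2 + |q_s|^2.
\end{equation*}
On $\Omega$ let $\tau$ be the first time $s$ with $V_s \geq H$, and let
$\tau = T$ if there is none. Outside $\Omega$ let $\tau = 0$. This is
a stopping time. The three terms of $V_s$ are nonnegative, and so
\begin{equation}
\label{eq:stopped}
\int_0^\tau S_s\, ds \leq H \quad \text{and} \quad
h_A(\tfrac12 - s, x_s) \leq H \quad \text{for $s < \tau$.}
\end{equation}
By \eqref{eq:start} and the Cauchy--Schwarz inequality we also have, on
$\Omega$,
\begin{equation}
\label{eq:lambda}
|\lambda_s| \leq \frac{16d}{\sqrt{n}} (5 + |p_s| + |q_s|)
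\leq 100 d \sqrt{S_s/n}.
\end{equation}

\begin{lemma}
\label{lem:distance}
For $s \leq \tau$ we have
$\psi(x_s - y_s) = \sqrt{n} - (1 - 2s)\rho$.
\end{lemma}

\begin{proof}
This holds for $s = 0$, so we may assume that $\Omega$ occurs. The
Brownian motion cancels in $z_s = x_s - y_s$. Thus $z_s$ is
continuously differentiable, with derivative
$2(p_s - q_s) + \lambda_s w$. By \eqref{eq:lambda} the length of this
vector is at most $103 d \sqrt{S_s}$. From \eqref{eq:stopped} and
\eqref{eq:H} we get, for $s \leq \tau$,
\begin{equation*}
|z_s - z_0| \leq 103 d \sqrt{H/2} \leq \frac{\sqrt{n}}{16d}.
\end{equation*}
Since $\psi$ is convex and $z_0 = \xi + w$, it follows from
\eqref{eq:start} that
\begin{equation*}
\nu_s \cdot w \geq \psi(z_s) - \psi(z_s - w)
\geq \psi(\xi + w) - \psi(\xi) - 2d|z_s - z_0| \geq \sqrt{n}/8.
\end{equation*}
So the denominator of $\lambda_s$ equals $\nu_s \cdot w$, and the
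derivative of $\psi(z_s)$ is
$2\nu_s \cdot (p_s - q_s) + \lambda_s\, \nu_s \cdot w = 2\rho$.
\end{proof}

\subsection{The push is rarely harmful}

We call a vector $p$ \defi{aligned} if
\begin{equation*}
|w \cdot p| > \frac{\sqrt{n}}{200d}\, |p|.
\end{equation*}
This depends only on $w$ and on the direction of $p$. By the Gaussian
tail bound, a fixed vector is aligned with probability at most
$2\exp(-n/(200d)^2)$. The vector $p_s$ is not fixed, because the path
of the first particle depends on $w$. The next lemma shows that this
dependence is too weak to matter. Let $I_s = 1$ if $p_s$ is aligned
and $I_s = 0$ otherwise, and put
\begin{equation*}
F = \int_0^\tau I_s |p_s|^2\, ds.
\end{equation*}

\begin{lemma}
\label{lem:aligned}
We have $5000 d^2\, \E F \leq 1$.
\end{lemma}

\begin{proof}
Let $v_s = 2p_s + \lambda_s w$ for $s < \tau$ and $v_s = 0$ for
$s \geq \tau$. By \eqref{eq:lambda} and \eqref{eq:stopped},
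\begin{equation*}
\int_0^T |v_s|^2\, ds \leq \Lambda, \quad \text{where} \quad
\Lambda = (102d)^2 H.
\end{equation*}
Define the probability measure $\Qb$ by
\begin{equation*}
\frac{d\Qb}{d\Pb} = \exp\Big(-\int_0^T v_s \cdot dW_s
- \frac12 \int_0^T |v_s|^2\, ds\Big).
\end{equation*}
By Girsanov's theorem, $\widetilde{W}_s = W_s + \int_0^s v_r\, dr$ is
a Brownian motion under $\Qb$ with respect to our filtration. In
particular it is independent of $(\xi,w)$. The law of $(\xi,w)$ is the
same under $\Qb$ as under $\Pb$. So under $\Qb$ the process
$\tilde{x}_s = \xi + \widetilde{W}_s$ is independent of $w$. It
coincides with $x_s$ up to time $\tau$.

Put $g_s = \nabla u_A(\frac12 - s, \tilde{x}_s)$. For $s < \tau$ the
vector $p_s$ is a positive multiple of $g_s$, and
$|p_s| \leq e^H |g_s|$ by \eqref{eq:stopped}. Hence
\begin{equation*}
F \leq e^{2H} \int_0^T \mathbf{1}_{\{\text{$g_s$ is aligned}\}}
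|g_s|^2\, ds.
\end{equation*}
Integrating first over $w$ and then using Lemma~\ref{lem:heat}(iv), we
obtain
\begin{equation*}
\E_{\Qb} F \leq 2 \exp\big(2H - n/(200d)^2\big).
\end{equation*}

We now return to $\Pb$. The stochastic exponential of
$\int v_s \cdot dW_s$ has mean $1$, and therefore
\begin{equation*}
\E_{\Qb} \Big(\frac{d\Pb}{d\Qb}\Big)^2
= \E \exp\Big(\int_0^T v_s \cdot dW_s + \frac12 \int_0^T |v_s|^2\, ds\Big)
\leq e^{\Lambda}.
\end{equation*}
Since $0 \leq F \leq H$, the Cauchy--Schwarz inequality gives
\begin{equation*}
(\E F)^2 \leq e^{\Lambda}\, \E_{\Qb} F^2
\leq 2H \exp\big(\Lambda + 2H - n/(200d)^2\big).
\end{equation*}
By \eqref{eq:H} we have $\Lambda + 2H \leq 1.1 \cdot 10^{-5} n/d^2$.
So the exponent is at most $-1.4 \cdot 10^{-5} n/d^2$, and this is at
most $-\sqrt{n}$. Using \eqref{eq:H} once more,
\begin{equation*}
(5000 d^2\, \E F)^2 \leq 5 \cdot 10^7 d^4 H e^{-\sqrt{n}}
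\leq n e^{-\sqrt{n}} \leq 1. \qedhere
\end{equation*}
\end{proof}

Note that this bound does not depend on $\eta$. The particles pass
through arbitrarily many scales, but Lemma~\ref{lem:heat}(iv) bounds
the contribution of all scales together.

\subsection{The particles arrive}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:gauss}}]
Applying \eqref{eq:ito} to both particles gives
\begin{equation*}
dV_s = -(p_s + q_s) \cdot dW_s
+ \big(\tfrac32 - \tfrac12 S_s - \lambda_s\, w \cdot p_s\big)\, ds.
\end{equation*}
Let $s < \tau$. If $p_s$ is not aligned, then \eqref{eq:lambda} shows
that
\begin{equation*}
|\lambda_s\, w \cdot p_s| \leq \tfrac12 \sqrt{S_s}\, |p_s|
\leq \tfrac12 S_s.
\end{equation*}
If $p_s$ is aligned, then we use $|w| \leq \sqrt{n}$ and get
\begin{equation*}
|\lambda_s\, w \cdot p_s| \leq 100 d \sqrt{S_s}\, |p_s|
\leq \tfrac12 S_s + 5000 d^2 |p_s|^2.
\end{equation*}
So the drift of $V_s$ is at most $\frac32 + 5000 d^2 I_s |p_s|^2$. The
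stochastic integral, stopped at $\tau$, has quadratic variation at most
$2H$, so its mean is $0$. By Lemma~\ref{lem:heat}(ii) we have
$\E V_0 \leq 2D$. Together with Lemma~\ref{lem:aligned} this gives
\begin{equation*}
\E V_\tau \leq 2D + \tfrac34 + 1 \leq H/4.
\end{equation*}
Hence $\Pb(V_\tau \geq H) \leq 1/4$. By \eqref{eq:Omega} there is an
outcome in $\Omega$ with $V_\tau < H$, and for this outcome
$\tau = T$.

Now $h_A(\eta, x_T) \leq H$ and $h_B(\eta, y_T) \leq H$. By
Lemma~\ref{lem:heat}(iii) there are $x \in A$ and $y \in B$ within
Euclidean distance $(n \eta e^H)^{1/2}$ of $x_T$ and $y_T$
respectively. By Lemma~\ref{lem:distance} we have
$|\psi(x_T - y_T) - \sqrt{n}| \leq 10 d \eta$. Thus
\begin{equation*}
\big| \|x - y\| - \sqrt{n} \big|
\leq \eta + 10 d \eta + 2d (n \eta e^H)^{1/2}.
\end{equation*}
The number $H$ does not depend on $\eta$. We let $\eta$ go to $0$, and
the compactness of $A \times B$ gives a pair with
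$\|x - y\| = \sqrt{n}$.
\end{proof}

\section{New lower bounds for normed spaces}
\label{sec:bounds}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Let $Y$ be a subspace of dimension $k = k(X)$ with a Euclidean norm
satisfying $|x| \leq \|x\| \leq 2|x|$, and let $\gamma_Y$ be its
standard Gaussian measure. We have
\begin{equation*}
M = \int \|x\|\, d\gamma_Y(x) \geq \int |x|\, d\gamma_Y(x)
\geq \sqrt{2k/\pi}.
\end{equation*}
So Theorem~\ref{thm:gauss} applies in $Y$ with $d = 3$. Every Borel set
$A \subseteq X$ which avoids the distance $M$ therefore satisfies
$\gamma_Y(A \cap Y)^2 \leq \exp(1 - 10^{-12} k)$. By
Proposition~\ref{prop:average} the same bound holds for
$m_1(X)^2$. From \eqref{eq:half} we also have $m_1(X)^2 \leq e^{-1}$.
Multiplying the two inequalities proves the theorem with
$c = 10^{-13}$.
\end{proof}

To apply the theorem we need lower bounds for $k(X)$. In the rest of
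this section $c$ denotes positive absolute constants. Milman's form of
Dvoretzky's theorem (\cite{Mil1}, see also \cite{FLM}) says that if
$\|x\| \leq |x|$ for all $x$, then
\begin{equation}
\label{eq:milman}
k(X) \geq c n \Big(\int_{S^{n-1}} \|x\|\, d\sigma(x)\Big)^2,
\end{equation}
where $\sigma$ is the invariant probability measure.

Let $K$ be the unit ball of $X$. The \defi{volume ratio} $\vr(X)$ is
the minimum of $(\vol K/\vol \mathcal{E})^{1/n}$ over the centered
ellipsoids $\mathcal{E} \subseteq K$. We denote the cotype $2$ constant
of $X$ by $C_2(X)$.

\begin{corollary}
\label{cor:vr}
Every $n$-dimensional normed space satisfies
\begin{equation*}
m_1(X) \leq \exp\big(-cn/\vr(X)^2\big) \quad \text{and} \quad
m_1(X) \leq \exp\big(-cn/C_2(X)^2\big).
\end{equation*}
\end{corollary}

\begin{proof}
Use the Euclidean structure whose unit ball is the optimal
ellipsoid. Polar coordinates and Jensen's inequality give
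\begin{equation*}
\vr(X)^n = \int_{S^{n-1}} \|x\|^{-n}\, d\sigma(x)
\geq \Big(\int_{S^{n-1}} \|x\|\, d\sigma(x)\Big)^{-n}.
\end{equation*}
So $k(X) \geq cn/\vr(X)^2$ by \eqref{eq:milman}. The inequality
$k(X) \geq cn/C_2(X)^2$ is due to Figiel, Lindenstrauss, and
Milman~\cite{FLM}.
\end{proof}

For the Voronoi cells of dense lattices this confirms the conjecture of
Bachoc and Robins up to the constant in the exponent.

\begin{corollary}
Suppose that the unit ball of $X$ is the Voronoi cell $V$ of a lattice
$L \subseteq \R^n$ with sphere packing density $\Delta$. Then
\begin{equation*}
2^{-n} \leq m_1(X) \leq \exp(-cn\Delta^{2/n}).
\end{equation*}
\end{corollary}

\begin{proof}
The set $L + \frac12 \operatorname{int} V$ is stable and has density
$2^{-n}$. The cell $V$ contains a centered ball of volume
$\Delta \vol V$, so $\vr(X) \leq \Delta^{-1/n}$.
\end{proof}

For every lattice which reaches the Minkowski--Hlawka bound we have
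$\Delta^{2/n} \geq 1/4$.

\begin{corollary}
Every $n$-dimensional normed space has a quotient $Y$ of dimension at
least $n/2$ with $\chim(Y) \geq e^{cn}$.
\end{corollary}

\begin{proof}
By Milman's quotient of subspace theorem~\cite{Mil2}, some quotient $Y$
has a subspace of dimension at least $n/2$ whose Banach--Mazur distance
to a Euclidean space is bounded by an absolute constant. Applying
\eqref{eq:milman} to this subspace gives $k(Y) \geq cn$.
\end{proof}

\section{Subspaces of \texorpdfstring{$L_p$}{Lp} and Schatten classes}
\label{sec:lp}

Theorem~\ref{thm:gauss} allows us to discard the atypical points of a
set before we apply it. So the gradient of the norm has to be small
only at differences of typical points. A \defi{norming functional} of
$z$ is a vector $\nu$ with $\nu \cdot z = \|z\|$ and
$\nu \cdot x \leq \|x\|$ for all $x$.

\begin{proposition}
\label{prop:local}
Let $X = (\R^n, \|\cdot\|)$, let $R \geq 1$, and let $C \subseteq \R^n$
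be a closed, convex, centrally symmetric set such that
\begin{enumerate}
\item[(i)] $\gamma(\{x \in C : \|x\| \geq 1\}) \geq 1/2$,
\item[(ii)] every $z \in 2C$ with $\|z\| \geq 1/2$ has a norming
functional $\nu$ with $|\nu| \leq R/\sqrt{n}$.
\end{enumerate}
Then $m_1(X) \leq \exp(-10^{-12} n/R^4)$.
\end{proposition}

\begin{proof}
Let $K^\circ$ be the unit ball of the dual norm, and define the norm
\begin{equation*}
\|z\|' = \max\{\nu \cdot z : \nu \in K^\circ,\ |\nu| \leq R/\sqrt{n}\}.
\end{equation*}
Then $\|z\|' \leq \|z\|$, with equality for the points $z$ in (ii). By
(i) the mean $M = \int \|x\|'\, d\gamma(x)$ is at least $1/2$. Since
$\|z\|' \leq R|z|/\sqrt{n}$, Theorem~\ref{thm:gauss} applies to
$\|\cdot\|'$ with $d = 2R$.

Let $A$ be a Borel set which avoids the distance $M$ in the norm
$\|\cdot\|$. We claim that $A \cap C$ avoids the distance $M$ in the
norm $\|\cdot\|'$. Indeed, if $x, y \in A \cap C$ and $\|x - y\|' = M$,
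then $x - y \in 2C$ and $\|x - y\| \geq 1/2$. So the two norms agree at
$x - y$, which is a contradiction.

Put $a = 10^{-10} n/(2R)^4$. We have shown that
$\gamma(A \cap C)^2 \leq e^{1-a}$. Proposition~\ref{prop:average}, for
the restriction of $\gamma$ to $C$, gives $m_1(X)^2 \leq 4e^{1-a}$.
With \eqref{eq:half} we get $m_1(X)^6 \leq e^{-a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:lp}}]
For $p \leq 2$ the space $L_p$ and the Schatten class $S_p$ have cotype
$2$ (see Tomczak-Jaegermann~\cite{TJ} for $S_p$), and
Corollary~\ref{cor:vr} applies. So let $p > 2$ and put $r = 2p - 2$.
By \eqref{eq:half} we may assume that $n \geq 16$.

Let $X$ be a subspace of $L_p$. By a theorem of Lewis~\cite{Lew}, we
can choose coordinates and a probability measure $\mu$ on $S^{n-1}$
such that the norms
\begin{equation*}
\|x\|_q = \Big(\int |x \cdot \theta|^q\, d\mu(\theta)\Big)^{1/q}
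\end{equation*}
satisfy $\|x\|_2 = |x|/\sqrt{n}$, and $X$ is isometric to
$(\R^n, \|\cdot\|_p)$. The estimate of Proposition~\ref{prop:local}
comes from Proposition~\ref{prop:average}, so it holds in any linear
coordinates. In the Schatten case we define, in terms of the singular
values $s_i(x)$,
\begin{equation*}
\|x\|_q = \Big(\frac1m \sum_{i=1}^m \big(s_i(x)/\sqrt{m}\big)^q\Big)^{1/q},
\end{equation*}
and again $\|x\|_2 = |x|/\sqrt{n}$. In both cases $\|x\|_q$ is
nondecreasing in $q$, and
\begin{equation*}
\int \|x\|_r\, d\gamma(x) \leq \sqrt{2r}.
\end{equation*}
In the first case this holds because a standard Gaussian variable has
$L_r$-norm at most $\sqrt{r}$. In the second case it holds because the
largest singular value of a standard Gaussian matrix has mean at most
$2\sqrt{m}$ (cf.~\cite[Section 7.3]{Ver}).

We apply Proposition~\ref{prop:local} with $\|x\| = 2\|x\|_p$ and
$C = \{x : \|x\|_r \leq 4\sqrt{2r}\}$. Markov's inequality gives
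$\gamma(C) \geq 3/4$. Chebyshev's inequality gives
$\gamma(\{x : |x|^2 < n/4\}) \leq 32/(9n) \leq 1/4$. Since
$\|x\| \geq 2|x|/\sqrt{n}$, condition (i) follows.

Let $z \neq 0$. In the first case we define $\nu$ by
\begin{equation*}
\nu \cdot x = 2\|z\|_p^{1-p} \int |z \cdot \theta|^{p-1}
\sgn(z \cdot \theta)\, (x \cdot \theta)\, d\mu(\theta).
\end{equation*}
In the second case we take a singular value decomposition
$z = \sum_i s_i a_i b_i^t$ and define
\begin{equation*}
\nu \cdot x = 2\|z\|_p^{1-p}\, \frac1m \sum_{i=1}^m
\Big(\frac{s_i}{\sqrt{m}}\Big)^{p-1} \frac{a_i^t x b_i}{\sqrt{m}}.
\end{equation*}
By H\"older's inequality $\nu$ is a norming functional of $z$, and by
the Cauchy--Schwarz inequality
\begin{equation*}
\nu \cdot x \leq 2 \big(\|z\|_r/\|z\|_p\big)^{p-1} |x|/\sqrt{n}.
\end{equation*}
If $z \in 2C$ and $\|z\| \geq 1/2$, then
$\|z\|_r/\|z\|_p \leq 32\sqrt{2r} \leq 64\sqrt{p}$. So condition (ii)
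holds with $R = 2(64\sqrt{p})^{p-1}$.
\end{proof}

\section{Other norms}
\label{sec:other}

Some dependence on $d$ is necessary in Theorem~\ref{thm:gauss}. Let $d$
be as small as possible, so that the dual unit ball contains a vector
$\nu$ with $|\nu| = dM/\sqrt{n}$. All distances between the half-spaces
\begin{equation*}
A = \{x : \nu \cdot x > M\} \quad \text{and} \quad
B = \{y : \nu \cdot y \leq 0\}
\end{equation*}
exceed $M$, and $\log(1/(\gamma(A)\gamma(B))) = O(1 + n/d^2)$. For
bounded $d$ the theorem is therefore sharp up to the constant in the
exponent.

For the maximum norm $n/d^2$ has order $\log n$, and so the statement
for two sets fails already for sets of polynomially small measure.
Nevertheless $m_1 = 2^{-n}$ for this norm, because the vertices of the
unit cube form a clique. That argument uses that the two points come
from the same set, which our coupling does not. We do not know whether
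$m_1(X) \leq e^{-cn}$ holds for every $n$-dimensional normed space.

\begin{thebibliography}{99}

\bibitem{ABD}
N.~Alon, M.~Buci\'c, J.~Davies,
\textit{Hadwiger--Nelson problem for typical norms},
arXiv:2609.36220.

\bibitem{ABS}
N.~Alon, M.~Buci\'c, L.~Sauermann,
\textit{Unit and distinct distances in typical norms},
Geom. Funct. Anal. \textbf{35} (2025), 1--42.

\bibitem{ABV}
J.~Arias-de-Reyna, K.~Ball, R.~Villa,
\textit{Concentration of the distances in finite dimensional normed spaces},
Mathematika \textbf{45} (1998), 245--252.

\bibitem{ATW}
M.~Arnaudon, A.~Thalmaier, F.-Y.~Wang,
\textit{Harnack inequality and heat kernel estimates on manifolds with
curvature unbounded below},
Bull. Sci. Math. \textbf{130} (2006), 223--233.

\bibitem{BBMP}
C.~Bachoc, T.~Bellitto, P.~Moustrou, A.~P\^echer,
\textit{On the density of sets avoiding parallelohedron distance $1$},
Discrete Comput. Geom. \textbf{62} (2019), 497--524.

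\bibitem{BNOV}
C.~Bachoc, G.~Nebe, F.M.~de Oliveira Filho, F.~Vallentin,
\textit{Lower bounds for measurable chromatic numbers},
Geom. Funct. Anal. \textbf{19} (2009), 645--661.

\bibitem{BPT}
C.~Bachoc, A.~Passuello, A.~Thiery,
\textit{The density of sets avoiding distance $1$ in Euclidean space},
Discrete Comput. Geom. \textbf{53} (2015), 783--808.

\bibitem{Bor}
C.~Borell,
\textit{Diffusion equations and geometric inequalities},
Potential Anal. \textbf{12} (2000), 49--71.

\bibitem{Dav}
J.~Davies,
\textit{Measurable obstructions for unmeasurable colourings},
arXiv:2610.12301.

\bibitem{FLM}
T.~Figiel, J.~Lindenstrauss, V.D.~Milman,
\textit{The dimension of almost spherical sections of convex bodies},
Acta Math. \textbf{139} (1977), 53--94.

\bibitem{Fol}
H.~F\"ollmer,
\textit{An entropy approach to the time reversal of diffusion processes},
in: Stochastic Differential Systems, Springer, 1985, 156--163.

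\bibitem{FW}
P.~Frankl, R.M.~Wilson,
\textit{Intersection theorems with geometric consequences},
Combinatorica \textbf{1} (1981), 357--368.

\bibitem{KS}
I.~Karatzas, S.E.~Shreve,
\textit{Brownian Motion and Stochastic Calculus},
second edition, Springer, 1991.

\bibitem{Kup}
A.~Kupavskii,
\textit{On the chromatic number of $\R^n$ with an arbitrary norm},
Discrete Math. \textbf{311} (2011), 437--440.

\bibitem{Leh}
J.~Lehec,
\textit{Representation formula for the entropy and functional inequalities},
Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013), 885--899.

\bibitem{Lew}
D.R.~Lewis,
\textit{Finite dimensional subspaces of $L_p$},
Studia Math. \textbf{63} (1978), 207--212.

\bibitem{Mil1}
V.D.~Milman,
\textit{A new proof of A.~Dvoretzky's theorem on cross-sections of convex bodies},
Funct. Anal. Appl. \textbf{5} (1971), 288--295.

\bibitem{Mil2}
V.D.~Milman,
\textit{Almost Euclidean quotient spaces of subspaces of a
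finite-dimensional normed space},
Proc. Amer. Math. Soc. \textbf{94} (1985), 445--449.

\bibitem{PP}
M.N.~Pascu, I.~Popescu,
\textit{Shy and fixed-distance couplings of Brownian motions on manifolds},
Stochastic Process. Appl. \textbf{126} (2016), 628--650.

\bibitem{TJ}
N.~Tomczak-Jaegermann,
\textit{The moduli of smoothness and convexity and the Rademacher
averages of trace classes $S_p$ $(1 \leq p < \infty)$},
Studia Math. \textbf{50} (1974), 163--182.

\bibitem{Ver}
R.~Vershynin,
\textit{High-Dimensional Probability},
Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
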